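# Step functions and the domain of the Dirichlet form on nested fractals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of Pietruska-Pałuba's theorem that the domain of the Dirichlet form on a simple nested fractal is $\mathrm{Lip}(d_w/2,2,\infty)$. The idea is to insert discontinuous step functions directly into the monotone graph energies. The original proof asserts, without justification, a separation property of cells. In a separate section we show that the theorem is equivalent to this property, and that the property holds whenever the essential fixed points span the ambient space. We also show that it fails for a twisted Koch curve in $\mathbb R^3$. Our proof therefore covers every case in which the theorem is true.

## 1. Introduction

### Setting

Let $\psi_i(x)=L^{-1}U_ix+v_i$, $1\le i\le M$, be similitudes of $\mathbb R^N$, with $L>1$ and $U_i$ orthogonal. Let $K$ be their attractor, $\delta=\operatorname{diam}K$, and $V_0$ the set of essential fixed points. For a word $w$ of length $n$, put $\psi_w=\psi_{w_1}\circ\dots\circ\psi_{w_n}$. We call $K_w=\psi_w(K)$ an *$n$-cell*, and the points of $\psi_w(V_0)$ its *vertices*. The sets $V_n$ of all vertices of $n$-cells increase, and their union is dense in $K$.

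Throughout, $K$ is a *simple nested fractal* [Li, P1]:

- $\#V_0\ge2$ and the open set condition holds;
- distinct $n$-cells meet only in common vertices;
- the graph on $V_1$ that joins vertices of a common $1$-cell is connected;
- for distinct $x,y\in V_0$, the reflection $R_{xy}$ exchanging them is a symmetry of $V_0$ and permutes the sets $\psi_i(V_0)$.

Constants $c,C$ are positive and do not depend on functions or levels.

Let $\mu$ be the normalized Hausdorff measure on $K$, of dimension $d_f=\log M/\log L$. Each $n$-cell has measure $M^{-n}$, distinct $n$-cells overlap in null sets, and balls of radius $r$ have measure at most $Cr^{d_f}$ [Hu]. For $n$-cells $S,T$, write $S\sim T$ if $S\cap T\ne\emptyset$, allowing $S=T$. The $n$-cells meeting $S$ lie in a ball of radius $2\delta L^{-n}$, so their number is at most a constant $\kappa$.

The Dirichlet form is defined as follows [Li, Ki]. There are conductances $a_{xy}=a_{yx}>0$ and a number $\rho>1$ such that the energies
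$$\mathcal E_n(g)=\frac{\rho^n}{2}\sum_{|w|=n}\ \sum_{x\ne y\in V_0}a_{xy}\big(g(\psi_wx)-g(\psi_wy)\big)^2$$
satisfy $\mathcal E_0(u)=\min\{\mathcal E_1(g):g|_{V_0}=u\}$. Applying this in each cell gives
$$\mathcal E_0(g)\le \mathcal E_1(g)\le\mathcal E_2(g)\le\cdots\qquad\text{for every }g:K\to\mathbb R,\text{ continuous or not.}\tag{1}$$
Put $\mathcal E=\lim_n\mathcal E_n$ and $\mathcal D=\{f\in C(K):\mathcal E(f)<\infty\}$, with norm $(\mathcal E(f)+\|f\|_2^2)^{1/2}$. Directly from the definition,
$$\mathcal E(f)=\rho^n\sum_{|w|=n}\mathcal E(f\circ\psi_w).\tag{2}$$

Let $d_w=\log(M\rho)/\log L$ and $\beta=d_w+d_f$, so that $L^\beta=\rho M^2$. For $f\in L^2(\mu)$, put
$$I_f(r)=\iint_{|x-y|<r}(f(x)-f(y))^2\,d\mu(x)\,d\mu(y),\qquad B(f)=\sup_{r>0}r^{-\beta}I_f(r).$$
The space $\mathcal L=\mathrm{Lip}(d_w/2,2,\infty)(K)$ is defined by the norm
$$\|f\|_2+\sup_{n\ge1}\big(L^{n\beta}I_f(c_0L^{-n})\big)^{1/2},$$
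where $c_0>0$ is fixed. Since $I_f$ is nondecreasing and at most $2\|f\|_2^2$, this norm is equivalent to $(B(f)+\|f\|_2^2)^{1/2}$.

### Results

The main theorem of [P1] states that $\mathcal D=\mathcal L$, with equivalent norms. Part 1 of its proof asserts the following property, in the sentence beginning "Our choice of $c_0$ ensures".

> **(H)** There is $\sigma>0$ such that, for every $n$, disjoint $n$-cells are at distance at least $\sigma L^{-n}$.

**Theorem 1.** *Let $K$ be a simple nested fractal.*

*(a) Every $f\in\mathcal L$ has a version in $\mathcal D$, and $\mathcal E(f)\le C\liminf_{r\to0}r^{-\beta}I_f(r)\le CB(f)$.*

*(b) Under (H), $B(f)\le C\mathcal E(f)$ for all $f\in\mathcal D$. Hence $\mathcal D=\mathcal L$, with equivalent norms.*

Making (H) explicit loses nothing.

**Theorem 2.** *(i) If $\mathcal D=\mathcal L$, then (H) holds.*

*(ii) (H) holds in each of the following cases: $V_0$ is not contained in a hyperplane; all the $U_i$ are equal; the $U_i$ of the maps fixing points of $V_0$ have finite order.*

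*(iii) There is a simple nested fractal in $\mathbb R^3$, with $\#V_0=2$, for which (H) fails and hence $\mathcal D\ne\mathcal L$.*

### Previous work

The identity $\mathcal D=\mathcal L$ is due to Jonsson [Jo] for the Sierpiński gasket and to Pietruska-Pałuba [P1] for nested fractals. Hu and Wang [HW] treat p.c.f. sets using resistance estimates. The harder half is to bound the energy by the integrals $I_f$. I know of three methods.

1. **Chaining** [Jo, P1]; see also [GL, GYZ]. One first invokes a Hölder embedding theorem. One then joins each vertex to its cell by a chain of shrinking cells, integrates a weighted telescoping inequality along each chain, and sums over all chains and scales.
2. **Heat kernels** [P2, GHL]. This is very general, but takes two-sided heat kernel estimates as input.
3. **Averaging and smoothing** [Ba, CGYZ, KS]. One builds a finite-energy function from local averages of $f$, using a controlled partition of unity or harmonic extension, and proves that it converges to $f$. This gives bounds by a $\liminf$, as in (a).

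The closest argument to ours is [CGYZ]. It uses harmonic extension, a Hölder estimate for the extension, and the embedding theorem.

Property (H) is known when the $U_i$ are equal; see [PS, Appendix] and [GL, Proposition 2.5]. For general nested fractals, [PS] takes a form of it as a hypothesis.

### What is new

The simplification is that the averages need no smoothing. The step function $f_n$ of level-$n$ cell averages generally has infinite energy. However, $\mathcal E_n(f_n)$ is bounded by Jensen's inequality at the single scale $n$, and (1) transfers this bound to every coarser level. The same estimate yields the continuity of $f$.

Thus the proof of Theorem 1 needs no embedding theorem, integration along chains, heat kernel, harmonic extension, partition of unity or weak compactness. It does not even use the closedness of $\mathcal E$, and it still gives the $\liminf$ bound.

Cell averages are a classical tool [KZ]; see also [CQ]. For (b) we sum the standard oscillation estimate over cells (compare [Ki, HW, BC]), which replaces the discrete measures and path counting of [P1]. I claim no novelty for that half. Theorem 2 appears to be new, apart from the case of equal $U_i$ and its routine extension to finite order.

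## 2. Proof of Theorem 1

Write $\operatorname{osc}_Ag=\sup_Ag-\inf_Ag$. For $f\in L^2(\mu)$, let $f_S$ be its mean over a cell $S$, and let $\Delta(S,T)$ be the mean of $(f(x)-f(y))^2$ over $S\times T$. Jensen's inequality gives $(f_S-f_T)^2\le\Delta(S,T)$. Put
$$J_n(f)=\rho^n\sum_{S\sim T}\Delta(S,T),$$
where the sum is over ordered pairs of $n$-cells. This is $L^{n\beta}$ times the integral of $(f(x)-f(y))^2$ over $\bigcup_{S\sim T}S\times T$. Hence
$$J_n(f)\le L^{n\beta}I_f(3\delta L^{-n}),\qquad\text{and under (H),}\qquad L^{n\beta}I_f(\sigma L^{-n})\le J_n(f).$$
Also, $I_f$ is nondecreasing and at most $J_0(f)$. So Theorem 1 follows from the next statement, which does not require (H).

**Proposition.** *(a) If $f\in L^2(\mu)$ and $A:=\sup_nJ_n(f)<\infty$, then $f$ equals a.e. a function $g\in\mathcal D$ with $\mathcal E(g)\le C\liminf_nJ_n(f)$.*

*(b) If $f\in\mathcal D$, then $\sup_nJ_n(f)\le C\mathcal E(f)$.*

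**Proof of (a).** For every $x\in K$, choose cells $S_0(x)\supset S_1(x)\supset\cdots$ containing $x$, with $S_n(x)$ of level $n$. Define the step function
$$f_n(x)=f_{S_n(x)}.$$
If $x$ lies in an $n$-cell $S$, then $S_n(x)\sim S$, so $(f_n(x)-f_S)^2\le\sum_{T\sim S}\Delta(S,T)$. Summing over the $n$-cells gives
$$\rho^n\sum_S(\operatorname{osc}_Sf_n)^2\le4J_n(f).\tag{3}$$

For $S=S_n(x)$ and $S'=S_{n+1}(x)\subset S$, we have
$$(f_{n+1}(x)-f_n(x))^2\le\Delta(S',S)\le M\Delta(S,S)\le MA\rho^{-n}.$$
Since $\rho>1$, the functions $f_n$ converge uniformly on $K$ to a function $g$. We have $g=f$ a.e., because Jensen's inequality gives $\|f-f_n\|_2^2\le M^{-n}\sum_S\Delta(S,S)\to0$. By (3) and uniform convergence, the largest oscillation of $g$ on an $n$-cell tends to $0$. The $n$-cells containing a point form a neighbourhood of it in $K$, so $g$ is continuous.

For $m\le n$, inequalities (1) and (3) give
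$$\mathcal E_m(f_n)\le\mathcal E_n(f_n)\le C\rho^n\sum_S(\operatorname{osc}_Sf_n)^2\le CJ_n(f).$$
The left side involves only the finitely many values of $f_n$ on $V_m$. Letting $n\to\infty$ therefore gives $\mathcal E_m(g)\le C\liminf_nJ_n(f)$. Now let $m\to\infty$. ∎

**Proof of (b).** The values of $f$ at two vertices of an $n$-cell differ by at most $C\rho^{-n/2}\mathcal E(f)^{1/2}$. By connectivity, each point of $V_{n+1}$ can be reached from $V_n$ in at most $\#V_1$ steps between vertices of a common $(n+1)$-cell. Hence
$$\operatorname{osc}_{V_{n+1}}f\le\operatorname{osc}_{V_n}f+C\rho^{-n/2}\mathcal E(f)^{1/2}.$$
Summing over $n$ and using continuity, we get $(\operatorname{osc}_Kf)^2\le C\mathcal E(f)$.

If $S\sim T$, then $\Delta(S,T)\le(\operatorname{osc}_Sf+\operatorname{osc}_Tf)^2$. Apply the oscillation bound to each $f\circ\psi_w$ and use (2):
$$J_n(f)\le4\kappa\rho^n\sum_S(\operatorname{osc}_Sf)^2\le C\rho^n\sum_{|w|=n}\mathcal E(f\circ\psi_w)=C\mathcal E(f).\qquad∎$$

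This completes the proof of Theorem 1.

## 3. The separation property: proof of Theorem 2

This section concerns the geometric assertion left unproved in [P1]. Section 2 does not depend on it.

### (i) Necessity

Suppose $\mathcal D=\mathcal L$. Both are Banach spaces continuously embedded in $L^2$, so the closed graph theorem gives $B(f)\le C(\mathcal E(f)+\|f\|_2^2)$.

We use harmonic extension [Ki, §3.2]. Every function $u$ on $V_m$ extends to some $f\in\mathcal D$ with $\mathcal E(f)=\mathcal E_m(u)$, whose values on each $m$-cell lie between its extreme values at that cell's vertices.

Let $S,T$ be disjoint $m$-cells, and let $u$ be the indicator of the vertices of $S$. Then $0\le f\le1$, $f=1$ on $S$, and $f=0$ on $T$. At most $\kappa$ cells contribute to $\mathcal E_m(u)$, so $B(f)\le C\rho^m$.

Suppose $\operatorname{dist}(S,T)<L^{-n}$ with $n\ge m$. Take $n$-cells in $S$ and $T$ containing a closest pair of points. They show that $I_f((2\delta+1)L^{-n})\ge M^{-2n}$, so $B(f)\ge c\rho^n$. Thus $n-m$ is bounded by a constant, which is (H). ∎

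### (ii) Sufficient conditions

For $a\in V_0$, let $\phi_a$ be a map of the system fixing $a$, and let $O_a$ be its orthogonal part.

**Step 1: $\phi_a^n(K)$ is the only $n$-cell containing $a$.** Let $\phi_a=\psi_i$, and suppose $a\in K_j$ with $j\ne i$. Then for each $0\le m<n$, the point $a$ lies in an $n$-cell whose word begins with $i^mj$. This is impossible for $n>\kappa$. So $K_i$ is the only $1$-cell containing $a$, and the claim follows by induction.

**Step 2: (H) holds if all $U_i$ are equal, or if all $O_a$ have finite order.** In either case there is $k\ge1$ such that $U_iO_a^kU_i^{-1}$ does not depend on $i$ or $a$. Let $\sigma_n\in(0,\infty]$ be the minimum of $L^n\operatorname{dist}(S,T)$ over disjoint $n$-cells.

Take disjoint $n$-cells $S\subset K_i$ and $T\subset K_j$, with $n>k+1$. Let $S',T'$ be their ancestors of level $k+1$. There are three cases.

- If $i=j$, applying $\psi_i^{-1}$ gives $L^n\operatorname{dist}(S,T)\ge\sigma_{n-1}$.
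- If $S'\cap T'=\emptyset$, then $L^n\operatorname{dist}(S,T)\ge\sigma_{k+1}$.
- Otherwise $S'$ and $T'$ share a point $p=\psi_i(a)=\psi_j(b)$ with $a,b\in V_0$. By Step 1, $S'=\psi_i\phi_a^k(K)$ and $T'=\psi_j\phi_b^k(K)$. The maps $\psi_i\phi_a^k\psi_i^{-1}$ and $\psi_j\phi_b^k\psi_j^{-1}$ fix $p$ and have the same linear part, so they coincide. Their inverse sends $S,T$ to disjoint $(n-k)$-cells, giving $L^n\operatorname{dist}(S,T)\ge\sigma_{n-k}$.

By induction, $\inf_n\sigma_n=\min_{n\le k+1}\sigma_n>0$.

**Step 3: if $V_0$ lies in no hyperplane, each $O_a$ has finite order.** Take $a=0$. Let $\mathcal R$ be the set of hyperplane reflections that fix $0$ and preserve $V_0$. Each $R\in\mathcal R$ moves some point of $V_0$, so it is one of the $R_{xy}$. In particular, $\mathcal R$ is finite.

By the symmetry axiom and Step 1, each $R\in\mathcal R$ preserves $\phi_a(V_0)=L^{-1}O_aV_0$. Hence $O_a^{-1}RO_a\in\mathcal R$. So $O_a$ permutes the unit normals of these reflections, and a power of $O_a$ is the identity on their span $W$. Since $O_a$ is orthogonal, it suffices to prove $\dim W\ge N-1$.

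Every $R_{xy}$ fixes the centroid of $V_0$. Thus $V_0$ lies on a sphere and is the vertex set of an $N$-dimensional convex polytope. Let $[0,x]$ and $[0,y]$ be two of its edges, and let $\Pi$ be the plane they span. Then $0$ is the only point of $V_0\cap\Pi$ strictly on its side of the line $xy$. The reflection $R_{xy}$ preserves $V_0\cap\Pi$ and each side of this line, so it fixes $0$. Therefore $x-y\in W$. The edges at $0$ span $\mathbb R^N$, so these differences span a space of dimension at least $N-1$. ∎

### (iii) A twisted Koch curve

Self-similar arcs in $\mathbb R^3$ are a known source of separation pathologies [KTV]. We construct one that satisfies all the axioms of a simple nested fractal.

Let $\Theta$ be the rotation by one radian about the $x$-axis, and $Q$ the rotation by $\pi/3$ about the $z$-axis. Let $R(x,y,z)=(1-x,y,z)$. Define
$$\psi_1=\tfrac13\Theta,\qquad\psi_2=\tfrac13Q+(\tfrac13,0,0),\qquad\psi_3=R\psi_2R,\qquad\psi_4=R\psi_1R.$$
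Then $RK=K$. Put
$$a=(0,0,0),\qquad b=(1,0,0),\qquad e(t)=\big(\tfrac12,\tfrac{\sqrt3}6\cos t,\tfrac{\sqrt3}6\sin t\big),\qquad q=e(0)=\psi_2(b).$$
The convex hull of $a$, $b$ and the circle $e(\cdot)$ is the double cone
$$Z=\big\{\sqrt{3(y^2+z^2)}\le\min(x,1-x)\big\}.$$
The *azimuth* of a point off the $x$-axis is $\arg(y+iz)$.

**Open set condition.** The set $\psi_1(Z)=Z/3$ lies in $Z\cap\{x\le\frac13\}$, and meets $\{x=\frac13\}$ only at $\psi_1(b)=\psi_2(a)$. Next,
$$\psi_2(e(t))=\Big(\frac{5-\cos t}{12},\ \frac{\sqrt3\,(3+\cos t)}{36},\ \frac{\sqrt3\,\sin t}{18}\Big).\tag{4}$$
At this point, $x^2-3(y^2+z^2)=(1-\cos t)(3-\cos t)/36\ge0$. By convexity:

- $\psi_2(Z)\subset Z\cap\{\frac13\le x\le\frac12\}$;
- $\psi_2(Z)$ meets $\partial Z$ only in the segment $[q,\psi_2(q)]$, which has azimuth $0$;
- $\psi_2(Z)$ meets $\{x=\frac12\}$ only in $\psi_2([b,e(\pi)])$.

The sets $\psi_3(Z)$ and $\psi_4(Z)$ are the mirror images of $\psi_2(Z)$ and $\psi_1(Z)$. So $K\subset Z$, and the open set condition holds with the interior of $Z$.

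**Nesting.** We claim that every off-axis point of $K\cap\partial Z$ has integer azimuth modulo $2\pi$. If the point lies in $K_2\cup K_3$, its azimuth is $0$. Otherwise its preimage under $\psi_1$ or $\psi_4$ lies in $K\cap\partial Z$, has azimuth smaller by $1$, and is three times as far from the axis. This can be repeated only finitely often, which proves the claim.

Since $\pi$ is irrational, it follows that $K\cap[b,e(\pi)]=\{b\}$, and so $K_2\cap K_3=\{q\}$. Thus the only intersections of distinct $1$-cells are the points $\psi_i(b)=\psi_{i+1}(a)$, $i=1,2,3$. Hence $V_0=\{a,b\}$, and nesting and connectivity hold. Symmetry holds because $R_{ab}=R$. So $K$ is a simple nested fractal.

**Failure of (H).** The $(k+2)$-cell $S=\psi_2\psi_4^k\psi_2(K)\subset K_2$ does not contain $q=\psi_2\psi_4^k(b)$, because $b\notin K_2$. It is therefore disjoint from the $(k+2)$-cell $RS\subset K_3$. On the other hand, $S$ contains the point
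$$\psi_2\psi_4^k(q)=q+3^{-k}\big(\psi_2(e(k))-q\big).$$
By (4), this point is at distance $3^{-k}(1+\cos k)/12$ from the mirror $\{x=\frac12\}$. Hence
$$3^{k+2}\operatorname{dist}(S,RS)\le\tfrac32(1+\cos k).$$
The right side has infimum $0$ over $k\in\mathbb N$. So (H) fails, and $\mathcal D\ne\mathcal L$ by (i). ∎

For this fractal, as for every simple nested fractal, the Proposition still identifies $\mathcal D$ with $\{f\in L^2:\sup_nJ_n(f)<\infty\}$.
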